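\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\dif{\mathrm{d}}
\newcommand\hp{\boldsymbol{p}}
\newcommand\cK{\mathcal{K}}
\newcommand\var{\mathrm{var}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[From stable to Gaussian heat kernels]{From Stable to Gaussian Heat Kernels: A Short Proof of the Pointwise Rate $2-\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the heat kernel estimates of Liu, Ren and Wu for SDEs with $\alpha$-stable noise and unbounded H\"older drift. These are an upper bound uniform in $\alpha$ and a pointwise bound of order $2-\alpha$ on the distance to the Brownian heat kernel. The factor $2-\alpha$ comes from the variance of an exponential of the stable subordinator, and the drift is handled by one comparison lemma for a Volterra inequality. We use neither a parametrix series nor any estimate of the L\'evy measure. The argument gives a smaller right-hand side and extends the range from $\alpha>12/7$ to $\alpha>1$. We also deduce the rate $2-\alpha$ for invariant measures in weighted total variation.
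\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

For $\alpha\in(1,2]$, let $L^{(\alpha)}$ be the L\'evy process in $\R^d$ with $\E\e^{i\xi\cdot L^{(\alpha)}_t}=\e^{-t|\xi|^\alpha}$. It is a heavy-tailed jump process for $\alpha<2$, and a Brownian motion with generator $\Delta$ for $\alpha=2$. We ask how fast the law of the solution of
\begin{equation}\label{eq:sde}
\dif X^{(\alpha)}_t=b(X^{(\alpha)}_t)\,\dif t+\dif L^{(\alpha)}_t,\qquad X^{(\alpha)}_0=x,
\end{equation}
approaches its Brownian counterpart as $\alpha\uparrow2$. Liu, Ren and Wu \cite{LRW} showed that, for H\"older drifts of linear growth, the rate is $2-\alpha$ both for transition densities and for invariant measures. Here we give a much shorter proof of their two main theorems; see Theorems \ref{th:hk} and \ref{th:inv}.

\subsection{Heat kernel estimates: from stable to Gaussian}

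For fixed $\alpha$, two-sided bounds on the density of \eqref{eq:sde} are due to Menozzi and Zhang \cite{MZ22} when $\alpha<2$, and to Menozzi, Pesce and Zhang \cite{MPZ21} when $\alpha=2$. For $b=0$ and $d=1$, stable densities with index near $2$ were studied by Nagaev and Shkol'nik \cite{NS88}.

The only proof of the pointwise rate for \eqref{eq:sde} that we know is the one in \cite{LRW}. It first bounds the stable density and its derivatives uniformly in $\alpha$. It then applies $\Delta^{\alpha/2}-\Delta$ to these kernels, splitting the L\'evy integral into three parts, and integrates the result in a Duhamel formula. Finally it compares two parametrix series term by term, using four weight functions, and removes a smoothness assumption on $b$ by approximation. We replace these steps by two observations.

\begin{itemize}
\item[(i)] If $S$ is the $\alpha/2$-stable subordinator at time $1$, then
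\[
\Var\big(\e^{-S/r^2}\big)\leq(2-\alpha)\,r^{-\alpha},\qquad r>0.
\]
This shows the rate and the spatial decay at once. A Taylor expansion in the variable $\e^{-S/r^2}$ turns it into the required bound for the driftless densities (Lemma \ref{lem:one}). The uniform bounds are a consequence.

\item[(ii)] The density of $X^{(\alpha)}_t$ and its difference with the density of $X^{(2)}_t$ satisfy the same kind of Volterra inequality, with the same weight. Both are bounded in $L^1$ for free, and this is enough for a pointwise comparison principle (Lemma \ref{lem:comp}).
\end{itemize}

The other ingredients are known. Freezing the drift along the backward flow is taken from \cite{MZ22,MPZ21}, as in \cite{LRW}; see also \cite{DM10}. The 3P inequality and the passage to dimension $d+2$ for gradients can be found in \cite{BJ07}. Gronwall-type arguments in place of a series appear, for example, in \cite{Fi23}. Tail estimates based on the Laplace exponent $\psi$ at $|x|^{-2}$ are standard \cite{BGR14}. The closest relative of (i) known to us is Mimica's use of $\psi(\lambda)-\lambda\psi'(\lambda)$ in \cite{Mi16}, which equals $(1-\frac\alpha2)\lambda^{\alpha/2}$ in the stable case.

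\subsection{$\alpha$-dependence of invariant measures}

For smooth dissipative drifts, the rate $2-\alpha$ was obtained in the Wasserstein-1 distance by Deng, Schilling and Xu \cite{DSX}, and in total variation by Deng, Li, Schilling and Xu \cite{DLSX}. The weighted total variation bound for H\"older drifts is due to \cite{LRW}. We keep the plan of that proof, which combines a moment bound with Harris' theorem for the Brownian equation. We derive both the Lyapunov condition and the minorization from our own kernel estimates.

\subsection{Conventions and notations}

We fix $\alpha_0\in(1,2)$ and $T\geq1$, let $\alpha\in[\alpha_0,2]$, and put
\[
\eta:=(\alpha_0-1)/4.
\]
We write $A\lesssim B$ for $A\leq cB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Unless stated otherwise, $c$ depends only on $d,\alpha_0,T$, on the constant $\kappa_0$ below, and on a fixed mollifier. It never depends on $\alpha$. The density of $L^{(\alpha)}_t$ is denoted by $g^{(\alpha)}_t$, and
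\[
\varrho_\alpha(t,x):=t^{-d/\alpha}\wedge\frac{t}{|x|^{d+\alpha}}\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\]
For kernels $u_t(x,y)$ and $q_t(x,y)$, we set
\[
(u\otimes q)_t(x,y):=\int_0^t\!\!\int_{\R^d}u_s(x,z)\,q_{t-s}(z,y)\,\dif z\,\dif s.
\]

\subsection{Outline of paper}

Section \ref{sec:main} states the results, and Section \ref{sec:pre} recalls subordination and proves a convolution inequality. Section \ref{sec:free} treats the driftless kernels. Theorems \ref{th:hk} and \ref{th:inv} are proved in Sections \ref{sec:sde} and \ref{sec:inv}.

\section{Main results}\label{sec:main}

\subsection{Heat kernel estimates}

Our assumption on the drift is that of \cite{LRW}:
\begin{itemize}
\item[$(\mathbf H_b^\beta)$] There are $\beta\in(0,1]$ and $\kappa_0>0$ with $|b(x)-b(y)|\leq\kappa_0(|x-y|^\beta\vee|x-y|)$ for all $x,y\in\R^d$.
\end{itemize}
Equation \eqref{eq:sde} then has a unique weak solution, which is a Markov process (see \cite{MZ22,MPZ21}). We use no estimate from those papers. Since the equation is autonomous, we start it at time $0$.

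Let $\rho$ be a smooth probability density supported in the unit ball, and let $b_1:=b*\rho$. Then $\|b-b_1\|_\infty\leq\kappa_0$. Since $\nabla b_1(x)=\int(b(x-z)-b(x))\nabla\rho(z)\,\dif z$, we also have $\|\nabla b_1\|_\infty\lesssim1$. Let $(\theta_t)_{t\in\R}$ be the flow of the vector field $b_1$. These two bounds and Gronwall's inequality give
\begin{equation}\label{eq:flow}
|b(x)-b_1(y)|\lesssim1+|x-y|,\qquad|\theta_tx-\theta_ty|\asymp|x-y|\quad(|t|\leq T).
\end{equation}

\begin{theorem}[Heat kernel estimates]\label{th:hk}
Assume $(\mathbf H_b^\beta)$. For $t>0$, the variable $X^{(\alpha)}_t$ has a continuous density $\hp^{(\alpha)}_t(x,\cdot)$. There is $c=c(d,\alpha_0,T,\kappa_0)$ such that the following hold for all $\alpha\in[\alpha_0,2]$, $t\in(0,T]$ and $x,y\in\R^d$.

\smallskip\noindent{\rm (i) (uniform estimate)}
\[
\hp^{(\alpha)}_t(x,y)\leq c\,\varrho_\alpha(t,\theta_tx-y).
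\]
{\rm (ii) ($\alpha$-continuity)}
\[
|\hp^{(\alpha)}_t-\hp^{(2)}_t|(x,y)\leq c\,(2-\alpha)\,t^{-1/2}\varrho_\alpha(t,\theta_tx-y).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{LRW}. Part (i) is the same. Part (ii) is stated there for $\alpha_0>12/7$, with right-hand side
\[
c\,(2-\alpha)\,t^{\frac{7\alpha-12}{2\alpha}-1}\sum_{\gamma_1,\gamma_2\in\{\alpha,2\}}\Big(t^{-d/\gamma_1}\wedge\frac{t}{|\theta_tx-y|^{d+\gamma_2}}\Big).
\]
The exponent $\frac{7\alpha-12}{2\alpha}-1$ lies in $(-1,-\frac12]$, so the single term $\gamma_1=\gamma_2=\alpha$ already dominates our bound, up to a factor $T^{1/2}$.
\end{remark}

\begin{remark}
The exponent $\beta$ plays no role in the proof. It applies to any weak solutions of \eqref{eq:sde} when $b$ is Borel and $|b(x)-b(y)|\leq\kappa_0(1\vee|x-y|)$.
\end{remark}

\subsection{$\alpha$-dependence of invariant measures}

We now add dissipativity:
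\begin{itemize}
\item[$(\mathbf H_b^{\rm diss})$] There are $r\geq0$ and $c_0,c_1>0$ with $\langle x,b(x)\rangle\leq-c_0|x|^{2+r}+c_1$ for all $x\in\R^d$.
\end{itemize}
Then \eqref{eq:sde} has a unique invariant probability measure $\mu^{(\alpha)}$; see \cite{ZZ23} for $\alpha<2$, the case $\alpha=2$ being classical. For a signed measure $\mu$, put $\|\mu\|_{\var,V_p}:=\int V_p\,\dif|\mu|$, where $V_p(x):=1+|x|^p$.

\begin{theorem}[Optimal convergence rate]\label{th:inv}
Assume $(\mathbf H_b^\beta)$ and $(\mathbf H_b^{\rm diss})$, and let $p\in(0,2)$. There is $c=c(d,\alpha_0,p,\kappa_0,c_0,c_1)$ such that, for all $\alpha\in[\alpha_0,2]$ with $\alpha>p$,
\[
\|\mu^{(\alpha)}-\mu^{(2)}\|_{\var,V_p}\leq c\,\frac{2-\alpha}{\alpha-p}.
\]
\end{theorem}

\begin{remark}
Take $b(x)=-x$, the example used in \cite{DSX,DLSX,LRW}. Then $\mu^{(\alpha)}$ has Fourier transform $\e^{-|\xi|^\alpha/\alpha}$. Testing against $\cos x_1$ gives the lower bound $\e^{-1/2}-\e^{-1/\alpha}\asymp2-\alpha$, so the rate is optimal.

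The same example shows that the constant must blow up as $\alpha\downarrow p$ when $p\in[\alpha_0,2)$. Indeed, $\mu^{(\alpha)}$ then converges weakly to $\mu^{(p)}$, whose $p$-th moment is infinite, so $\mu^{(\alpha)}(V_p)\to\infty$. Hence the bound $c(2-\alpha)$ of \cite[Theorem 2.7]{LRW}, stated for $\alpha_0>12/7$ and $p\in(0,\alpha)$, has to be read with $\alpha-p$ bounded below, for instance with $p<\alpha_0$. Theorem \ref{th:inv} gives that statement and makes the dependence on $\alpha-p$ explicit.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Subordination}

For $\alpha<2$, there is a random variable $S>0$ with $\E\e^{-\lambda S}=\e^{-\lambda^{\alpha/2}}$ for all $\lambda\geq0$ (see \cite{Sa99}). Recall that $g^{(2)}_u(x)=(4\pi u)^{-d/2}\e^{-|x|^2/(4u)}$. Fourier inversion and Fubini's theorem give, in every dimension,
\begin{equation}\label{eq:sub}
g^{(\alpha)}_1(x)=\E\,g^{(2)}_S(x),\qquad\nabla g^{(\alpha)}_1(x)=\E\,\nabla g^{(2)}_S(x).
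\end{equation}
Let $\widetilde g^{(\alpha)}_t$ be the corresponding density on $\R^{d+2}$. Since $\nabla g^{(2)}_u(x)=-2\pi x\,\widetilde g^{(2)}_u(x,0,0)$, it follows that
\begin{equation}\label{eq:dim}
\nabla g^{(\alpha)}_1(x)=-2\pi x\,\widetilde g^{(\alpha)}_1(x,0,0),\qquad\alpha\leq2.
\end{equation}

\subsection{A convolution inequality}

We work with a single weight. For $t\in(0,T]$, let
\begin{equation}\label{eq:w}
w_t(x,y):=\varrho_\alpha(t,\theta_tx-y)\asymp\varrho_\alpha(t,x-\theta_{-t}y),
\end{equation}
where the equivalence comes from \eqref{eq:flow}. By scaling, $\int\varrho_\alpha(t,z)\,\dif z\lesssim1$, and so
\begin{equation}\label{eq:mass}
\int_{\R^d}w_t(x,y)\,\dif y\lesssim1,\qquad\int_{\R^d}w_t(x,y)\,\dif x\lesssim1.
\end{equation}

\begin{lemma}\label{lem:conv}
For $0<s<t\leq T$, we have $\int_{\R^d}w_s(x,z)\,w_{t-s}(z,y)\,\dif z\lesssim w_t(x,y)$.
\end{lemma}

\begin{proof}
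Put $D_t(x,y):=t^{1/\alpha}+|\theta_tx-y|$, so that $w_t\asymp tD_t^{-d-\alpha}$. By \eqref{eq:flow},
\[
|\theta_tx-y|\leq|\theta_{t-s}\theta_sx-\theta_{t-s}z|+|\theta_{t-s}z-y|\lesssim|\theta_sx-z|+|\theta_{t-s}z-y|.
\]
Hence $D_t(x,y)\lesssim D_s(x,z)\vee D_{t-s}(z,y)$, and the smaller of $w_s(x,z)$ and $w_{t-s}(z,y)$ is $\lesssim w_t(x,y)$. Their product is therefore $\lesssim w_t(x,y)\big(w_s(x,z)+w_{t-s}(z,y)\big)$. Integrate in $z$ and use \eqref{eq:mass}.
\end{proof}

\section{Driftless heat kernels: $\alpha$-continuity and uniform estimates}\label{sec:free}

\subsection{The estimate at time one}

\begin{lemma}\label{lem:one}
For $j=0,1$ and $x\in\R^d$,
\[
|\nabla^j(g^{(\alpha)}_1-g^{(2)}_1)(x)|\lesssim(2-\alpha)(1+|x|)^{-d-\alpha-j}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, the case $j=1$ follows from the case $j=0$ in dimension $d+2$. So let $j=0$ and $\alpha<2$.

For $\gamma\in[1,2]$, we have $|\partial_\gamma\e^{-|\xi|^\gamma}|=|\xi|^\gamma\big|\log|\xi|\big|\e^{-|\xi|^\gamma}\lesssim\e^{-|\xi|/2}$. Fourier inversion gives $\|g^{(\alpha)}_1-g^{(2)}_1\|_\infty\lesssim2-\alpha$, which settles the case $|x|\leq1$.

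Now let $r:=|x|\geq1$ and $\varphi(v):=(4\pi v)^{-d/2}\e^{-1/(4v)}$. The functions $\varphi,\varphi',\varphi''$ are bounded on $(0,\infty)$, and $|\varphi'(v)|\lesssim v$. By \eqref{eq:sub},
\[
r^d\big(g^{(\alpha)}_1-g^{(2)}_1\big)(x)=\E\varphi(S/r^2)-\varphi(r^{-2}).
\]
We must show that this is $O((2-\alpha)r^{-\alpha})$.

The variable $U:=\e^{-S/r^2}\in(0,1)$ has mean $m=\exp(-r^{-\alpha})\geq1/\e$ and variance
\[
\Var U=\exp(-2^{\alpha/2}r^{-\alpha})-\exp(-2r^{-\alpha})\leq(2-2^{\alpha/2})\,r^{-\alpha}\leq(2-\alpha)\,r^{-\alpha}.
\]
The function $F(u):=\varphi(-\log u)$ is bounded on $(0,1)$, and $F',F''$ are bounded on $[\frac14,1)$. Therefore
\[
|F(u)-F(m)-F'(m)(u-m)|\lesssim(u-m)^2,\qquad u\in(0,1).
\]
For $u\geq\frac14$ this is Taylor's formula. For $u<\frac14$ the left side is bounded, while $m-u\geq\frac1\e-\frac14>0$. Put $u=U$ and take expectations. The linear term vanishes, and we obtain
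\[
|\E\varphi(S/r^2)-\varphi(r^{-\alpha})|\lesssim\Var U\leq(2-\alpha)\,r^{-\alpha}.
\]
Finally, $|\varphi'(v)|\lesssim v$ and $1-r^{\alpha-2}\leq(2-\alpha)\log r$ give
\[
|\varphi(r^{-\alpha})-\varphi(r^{-2})|\lesssim r^{-\alpha}(r^{-\alpha}-r^{-2})\leq(2-\alpha)\,r^{-2\alpha}\log r\leq(2-\alpha)\,r^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{The estimates at time $t$}

\begin{corollary}\label{cor:free}
For $t\in(0,T]$ and $x\in\R^d$, with $\varrho=\varrho_\alpha(t,x)$,
\begin{align}
g^{(\alpha)}_t(x)&\lesssim\varrho,&(1+|x|)\,|\nabla g^{(\alpha)}_t(x)|&\lesssim t^{\eta-1}\varrho,\label{eq:g1}\\
|g^{(\alpha)}_t-g^{(2)}_t|(x)&\lesssim(2-\alpha)t^{-1/2}\varrho,&(1+|x|)\,|\nabla(g^{(\alpha)}_t-g^{(2)}_t)(x)|&\lesssim(2-\alpha)t^{\eta-1}\varrho.\label{eq:g2}
\end{align}
\end{corollary}

\begin{proof}
Let $j\in\{0,1\}$ and $\tau:=t^{2/\alpha}$. The densities $g^{(\alpha)}_t$ and $g^{(2)}_\tau$ arise from $g^{(\alpha)}_1$ and $g^{(2)}_1$ by the same dilation, of ratio $t^{1/\alpha}$. Since $1+|x|\lesssim t^{-1/\alpha}(t^{1/\alpha}+|x|)$, Lemma \ref{lem:one} yields
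\begin{equation}\label{eq:scale}
(1+|x|)^j|\nabla^j(g^{(\alpha)}_t-g^{(2)}_\tau)(x)|\lesssim(2-\alpha)\,t^{-j/\alpha}\varrho.
\end{equation}
As $g^{(2)}_1$ is a Schwartz function, the same dilation gives $(1+|x|)^j|\nabla^jg^{(2)}_\tau(x)|\lesssim t^{-j/\alpha}\varrho$. This proves \eqref{eq:g1}, because $t^{-1/\alpha}\lesssim t^{\eta-1}$.

It remains to compare the two Gaussians $g^{(2)}_\tau$ and $g^{(2)}_t$. We have $u\,\partial_u\nabla^jg^{(2)}_u(x)=u^{-(d+j)/2}h_j(x/\sqrt u)$ for a Schwartz function $h_j$, and $|h_j(z)|\lesssim(1+|z|)^{-d-\alpha-j}$. If $u$ lies between $\tau$ and $t$, then $\tau\lesssim u\lesssim t$, because $\tau\leq Tt$. Hence
\[
(1+|x|)^j\,|u\,\partial_u\nabla^jg^{(2)}_u(x)|\lesssim u^{(\alpha-j)/2}(\sqrt u+|x|)^{-d-\alpha}\lesssim t^{(\alpha-j)/2-1}\varrho.
\]
Integrate against $\dif u/u$, and use $|\log(\tau/t)|\leq(2-\alpha)|\log t|$ and $t^{(\alpha-1)/2}|\log t|\lesssim t^\eta$. We get
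\[
(1+|x|)^j|\nabla^j(g^{(2)}_\tau-g^{(2)}_t)(x)|\lesssim(2-\alpha)\,t^{\eta-(1+j)/2}\varrho.
\]
Adding \eqref{eq:scale} gives \eqref{eq:g2}.
\end{proof}

\section{Densities of SDEs: Proof of Theorem \ref{th:hk}}\label{sec:sde}

\subsection{The Duhamel formula}

Define
\[
k^{(\alpha)}_t(x,y):=g^{(\alpha)}_t(x-\theta_{-t}y),\qquad q^{(\alpha)}_t(x,y):=\big(b(x)-b_1(\theta_{-t}y)\big)\cdot\nabla g^{(\alpha)}_t(x-\theta_{-t}y).
\]
By \eqref{eq:flow}, \eqref{eq:w} and Corollary \ref{cor:free}, for $t\in(0,T]$,
\begin{equation}\label{eq:kq}
\begin{aligned}
k^{(\alpha)}_t&\lesssim w_t,&\qquad|k^{(\alpha)}_t-k^{(2)}_t|&\lesssim(2-\alpha)\,t^{-1/2}w_t,\\
|q^{(\alpha)}_t|+|q^{(2)}_t|&\lesssim t^{\eta-1}w_t,&|q^{(\alpha)}_t-q^{(2)}_t|&\lesssim(2-\alpha)\,t^{\eta-1}w_t.
\end{aligned}
\end{equation}
Here the bound on $q^{(2)}$ follows from those on $q^{(\alpha)}$ and $q^{(\alpha)}-q^{(2)}$.

\begin{lemma}\label{lem:duh}
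For $t\in(0,T]$, the variable $X^{(\alpha)}_t$ has the density
\begin{equation}\label{eq:duh}
\hp^{(\alpha)}_t(x,y):=k^{(\alpha)}_t(x,y)+\int_0^t\E\,q^{(\alpha)}_{t-s}(X^{(\alpha)}_s,y)\,\dif s.
\end{equation}
Consequently, $\hp^{(\alpha)}=k^{(\alpha)}+\hp^{(\alpha)}\otimes q^{(\alpha)}$.
\end{lemma}

\begin{proof}
We omit the index $\alpha$. By \eqref{eq:kq} and \eqref{eq:mass}, $\int_0^t\!\int\E|q_{t-s}(X_s,y)|\,\dif y\,\dif s<\infty$. So \eqref{eq:duh} defines an integrable function of $y$.

Fix $y$ and $\delta\in(0,t)$. Apply It\^o's formula to the smooth function $g_{t-s}$ and the process $X_s-\theta_{s-t}y$, for $s\in[0,t-\delta]$. Since $\partial_tg_t=\Delta^{\alpha/2}g_t$, the process
\[
k_{t-s}(X_s,y)-\int_0^sq_{t-u}(X_u,y)\,\dif u
\]
is a local martingale. It is bounded by \eqref{eq:kq}, so
\[
\E\,k_\delta(X_{t-\delta},y)=k_t(x,y)+\int_0^{t-\delta}\E\,q_{t-s}(X_s,y)\,\dif s.
\]
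Multiply by $f(y)$, where $f\in C_c(\R^d)$, integrate in $y$, and let $\delta\downarrow0$. The right side tends to $\int f(y)\hp_t(x,y)\,\dif y$. After the substitution $y=\theta_\delta z$, the left side equals $\E(g_\delta*f_\delta)(X_{t-\delta})$, where $f_\delta:=(f\circ\theta_\delta)\det\nabla\theta_\delta$. We have $f_\delta\to f$ uniformly, so $g_\delta*f_\delta\to f$ uniformly. Since $X_{t-}=X_t$ almost surely, the left side tends to $\E f(X_t)$.
\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:comp}
Fix $x\in\R^d$, $\gamma\in\{0,\frac12\}$ and $A,M\geq0$. Let $u\geq0$ be measurable on $(0,T]\times\R^d$, with $\sup_t\|u_t\|_{L^1}<\infty$. Suppose that, for every $t$ and almost every $y$,
\[
u_t(y)\leq At^{-\gamma}w_t(x,y)+(\cK u)_t(y),
\]
where
\[
(\cK u)_t(y):=M\int_0^t\!\!\int_{\R^d}u_s(z)\,(t-s)^{\eta-1}w_{t-s}(z,y)\,\dif z\,\dif s.
\]
Then $u_t(y)\leq cAt^{-\gamma}w_t(x,y)$ for every $t$ and almost every $y$, with $c=c(d,\alpha_0,T,\kappa_0,M)$.
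\end{lemma}

\begin{proof}
For $\lambda>0$, put $W_t(y):=\e^{\lambda t}t^{-\gamma}w_t(x,y)$ and $N(v):=\sup_{t\leq T}\e^{-\lambda t}\|v_t\|_{L^1}$. By Lemma \ref{lem:conv} and the inequality $\e^{-a}\leq a^{-\eta/2}$ for $a>0$,
\[
(\cK W)_t\lesssim MW_t\int_0^t\e^{-\lambda(t-s)}(t-s)^{\eta-1}(t/s)^{1/2}\,\dif s\lesssim M\lambda^{-\eta/2}\,W_t.
\]
By \eqref{eq:mass}, for $v\geq0$,
\[
N(\cK v)\lesssim MN(v)\int_0^\infty\e^{-\lambda s}s^{\eta-1}\,\dif s\lesssim M\lambda^{-\eta}N(v).
\]
Choose $\lambda$ so large that $\cK W\leq W/2$ and $N(\cK v)\leq N(v)/2$ for all $v\geq0$.

Now take $v:=(u-2AW)^+$. Since $u\leq2AW+v$,
\[
u\leq AW+2A\,\cK W+\cK v\leq2AW+\cK v.
\]
Thus $v\leq\cK v$, and $N(v)\leq N(v)/2$. As $N(v)\leq N(u)<\infty$, we get $N(v)=0$. This means that $u_t\leq2AW_t$ almost everywhere, for every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hk}}

(i) By Lemma \ref{lem:duh} and \eqref{eq:kq}, Lemma \ref{lem:comp} applies to the probability densities $u_t=\hp^{(\alpha)}_t(x,\cdot)$, with $\gamma=0$ and $A,M\lesssim1$. This gives (i) for almost every $y$.

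The integrand in \eqref{eq:duh} is continuous in $y$, because $q^{(\alpha)}_{t-s}$ is bounded and continuous in $y$. By the bound just proved and Lemma \ref{lem:conv}, the integrand is $\lesssim(t-s)^{\eta-1}w_t(x,y)\leq(t-s)^{\eta-1}t^{-d/\alpha}$. Dominated convergence shows that $\hp^{(\alpha)}_t(x,\cdot)$ is continuous. So (i) holds for every $y$.

\medskip\noindent
(ii) Subtracting the two Duhamel formulas, we find
\[
\hp^{(\alpha)}-\hp^{(2)}=\Big[k^{(\alpha)}-k^{(2)}+\hp^{(\alpha)}\otimes(q^{(\alpha)}-q^{(2)})\Big]+(\hp^{(\alpha)}-\hp^{(2)})\otimes q^{(2)}.
\]
By \eqref{eq:kq}, part (i) and Lemma \ref{lem:conv}, the absolute value of the bracket is
\[
\lesssim(2-\alpha)(t^{-1/2}+t^\eta)\,w_t\lesssim(2-\alpha)\,t^{-1/2}w_t.
\]
The function $u_t:=|\hp^{(\alpha)}_t-\hp^{(2)}_t|(x,\cdot)$ has $L^1$ norm at most $2$. So Lemma \ref{lem:comp} applies with $\gamma=\frac12$, $A\lesssim2-\alpha$ and $M\lesssim1$. This proves (ii) for almost every $y$, and for every $y$ by continuity.\qed

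\section{Optimal convergence rate: Proof of Theorem \ref{th:inv}}\label{sec:inv}

In this section $T=1$ and $0<p<\alpha$, and constants may also depend on $p,c_0,c_1$. Let $P_\alpha(x,\dif y):=\hp^{(\alpha)}_1(x,y)\,\dif y$ and $V(x):=|x|^p$. We use Harris' theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.3]{HM11}}]\label{th:harris}
Let $P$ be a Markov kernel and $V\geq0$ a measurable function with $PV\leq\lambda V+K$, where $\lambda\in(0,1)$ and $K>0$. Suppose that $P(x,\cdot)\geq\delta\nu$ whenever $V(x)\leq H$, for some $H>2K/(1-\lambda)$, some $\delta\in(0,1)$ and some probability measure $\nu$. Then there are $\varepsilon>0$ and $a\in(0,1)$, depending only on $\lambda,K,H,\delta$, such that, for all probability measures $\mu,\mu'$,
\[
\|\mu P-\mu'P\|_*\leq a\|\mu-\mu'\|_*,\qquad\text{where }\|\sigma\|_*:=\int(1+\varepsilon V)\,\dif|\sigma|.
\]
\end{theorem}

The next two lemmas verify its hypotheses.

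\begin{lemma}[Moments]\label{lem:mom}
With $\lambda:=\e^{-c_0p/4}$, we have
\[
P_\alpha V\leq\lambda V+\frac{c}{\alpha-p},\qquad\int_{\R^d}V_p(y)\,w_1(x,y)\,\dif y\lesssim V(x)+\frac1{\alpha-p},\qquad\mu^{(\alpha)}(V)\lesssim\frac1{\alpha-p}.
\]
\end{lemma}

\begin{proof}
From $(\mathbf H_b^{\rm diss})$ and $|b-b_1|\leq\kappa_0$ we get $\langle x,b_1(x)\rangle\leq-\frac{c_0}2|x|^2+c$. Differentiating $|\theta_tx|^2$ then gives $|\theta_1x|\leq\e^{-c_0/2}|x|+c$. Since $\lambda>\e^{-c_0p/2}$, the triangle inequality implies
\[
V(y)\leq\lambda V(x)+c\,(1+|y-\theta_1x|^p),\qquad x,y\in\R^d.
\]
Moreover, $\int(1+|z|^p)\varrho_\alpha(1,z)\,\dif z\lesssim1/(\alpha-p)$. Integrating against $P_\alpha(x,\dif y)$ and using Theorem \ref{th:hk}(i) gives the first bound. Integrating against $w_1(x,y)\,\dif y$ gives the second.

Iterating the first bound, $P_\alpha^nV\leq\lambda^nV+c/(\alpha-p)$ with a new $c$. By invariance, for every $\ell>0$,
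\[
\mu^{(\alpha)}(V\wedge\ell)\leq\mu^{(\alpha)}\big((\lambda^nV)\wedge\ell\big)+c/(\alpha-p).
\]
Let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{lemma}[Minorization]\label{lem:min}
For each $R\geq1$ there is $\delta_R=\delta_R(d,\alpha_0,\kappa_0,c_1,R)>0$ such that $\hp^{(2)}_1(x,y)\geq\delta_R$ for $|x|\leq R$ and almost every $y$ with $|y|\leq R$.
\end{lemma}

\begin{proof}
We use the classical chaining argument. Testing $(\mathbf H_b^{\rm diss})$ on unit vectors shows that $|b(0)|\leq c_1+\kappa_0$. Hence $|\theta_{-t}z'-z'|\leq c_Rt$ for $|z'|\leq R+1$ and $t\leq1$. If also $|z-z'|\leq\sqrt t$ and $t$ is small, then $|z-\theta_{-t}z'|\leq2\sqrt t$, and so $k^{(2)}_t(z,z')\geq\e^{-1}(4\pi t)^{-d/2}$. On the other hand, Lemmas \ref{lem:duh} and \ref{lem:conv}, \eqref{eq:kq} and Theorem \ref{th:hk}(i), all with $\alpha=2$, give $|\hp^{(2)}_t-k^{(2)}_t|\lesssim t^{\eta-d/2}$. Thus there is $t_R>0$ such that
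\begin{equation}\label{eq:near}
\hp^{(2)}_t(z,z')\geq1\qquad\text{if }t\leq t_R,\quad|z'|\leq R+1,\quad|z-z'|\leq\sqrt t.
\end{equation}

Fix an integer $n\geq36R^2\vee t_R^{-1}$. For $0<i<n$, let $B_i$ be the ball with centre $x+\frac in(y-x)$ and radius $1/(3\sqrt n)$. If $z_0=x$, $z_n=y$ and $z_i\in B_i$, then $|z_i|\leq R+1$ and $|z_i-z_{i+1}|\leq1/\sqrt n$. The Chapman--Kolmogorov equation and \eqref{eq:near} with $t=1/n$ give $\hp^{(2)}_1(x,y)\geq|B_1|^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inv}]
By Lemma \ref{lem:mom} with $\alpha=2$ and Lemma \ref{lem:min}, Theorem \ref{th:harris} applies to $P_2$, with $H=R^p$ for large $R$ and $\nu$ uniform on the ball of radius $R$. The resulting $a$ and $\varepsilon$ do not depend on $\alpha$, and $\|\cdot\|_*\asymp\|\cdot\|_{\var,V_p}$. By invariance,
\[
\|\mu^{(\alpha)}-\mu^{(2)}\|_*\leq\|\mu^{(\alpha)}P_\alpha-\mu^{(\alpha)}P_2\|_*+a\,\|\mu^{(\alpha)}-\mu^{(2)}\|_*.
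\]
The last term is finite by Lemma \ref{lem:mom}, so it can be absorbed into the left side. Theorem \ref{th:hk}(ii) at $t=1$ and Lemma \ref{lem:mom} then give
\[
\|\mu^{(\alpha)}-\mu^{(2)}\|_{\var,V_p}\lesssim(2-\alpha)\iint V_p(y)\,w_1(x,y)\,\dif y\,\mu^{(\alpha)}(\dif x)\lesssim\frac{2-\alpha}{\alpha-p}.\qedhere
\]
\end{proof}

\end{document}
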